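\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:smooth}}
\newtheorem*{introB}{Theorem \ref{thm:dim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\kn}{\mathcal N}
\newcommand{\kj}{\mathcal J}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\tr}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\mult}{mult}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }

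\begin{document}

\title[Curves with Prescribed Genus and Singularities]{The Dimension of Families of Curves with Prescribed Genus and Topological Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of irreducible curves of degree $e$ and geometric genus $g$ on a smooth projective surface $\Sigma$, having singular points of given topological types $\ks_1,\ldots,\ks_r$ and any number of nodes. The known quadratic criteria for the expected dimension stop when the nodes absorb half of the arithmetical genus. We only assume that $g$ exceeds a constant times $e+\sum w(\ks_i)^2$, where $w$ is the sum of the multiplicities in the resolution. On every surface, each component then exceeds the expected dimension by at most $O(e^2/g)$, and this order is sharp. For classes away from the boundary of the ample cone, each component is generically T-smooth unless its curves come from an almost unramified cover of $\Sigma$. In the plane there are no exceptions. In particular, the families of plane curves with any number of nodes and at most $\varepsilon g$ cusps are normal of the expected dimension. The main tool is an extension lemma for functions of small degree on the general member of a large family of curves.
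\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\head{General Assumptions and Notations}
We fix a smooth complex projective surface $\Sigma$ with canonical divisor $K_\Sigma$ and geometric genus $p_g$, and a very ample divisor $H$ on it. The letters $c$ and $\varepsilon$ stand for positive constants, large and small respectively, which depend only on $(\Sigma,H)$ unless we say otherwise. We write $a\lesssim b$ for $a\leq cb$.

For a divisor $D$ let $|D|_a$ be the Hilbert scheme of curves algebraically equivalent to $D$, and let $e=D.H$ be their degree. An integral curve $C\in|D|_a$ of geometric genus $g$ satisfies $|K_\Sigma.C|\lesssim e$ and, by the Hodge Index Theorem, $g\lesssim e^2$.

The \emph{cluster} of a singular point of topological type $\ks$ consists of the points $p$ which are blown up in its minimal embedded resolution (a node is blown up once). If $m_p$ denotes the multiplicity of the strict transform at $p$, we call
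\[ w(\ks)=\sum_p m_p \]
the \emph{weight} of $\ks$. It is $4$ for a cusp and $m$ for an ordinary $m$-fold point. The cluster depends on $\lambda(\ks)$ parameters: two for the singular point, one for each further free point, and none for a satellite point. The equisingular stratum in the semiuniversal deformation is smooth \cite{Wah74}, and its codimension is
\[ \tau^{es}(\ks)=\delta(\ks)+w(\ks)-\lambda(\ks) \]
(see \cite{Wal84} and \cite{GLS07} II.2).

By $V_{D,g}(\ks_1,\ldots,\ks_r)$ we mean the constructible set of integral curves in $|D|_a$ of geometric genus $g$ which have distinct singular points $z_1,\ldots,z_r$ of types $\ks_1,\ldots,\ks_r$. Further singular points are allowed, and so is $r=0$. The curves whose further singular points are all nodes form an equisingular family $V^{nod}_{D,g}(\ks_1,\ldots,\ks_r)$, which carries its usual scheme structure. For $r=0$ it is the \emph{Severi variety}. We set
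\[ W=\sum_{i=1}^r w(\ks_i)^2,\qquad
n_0=g-1-K_\Sigma.D-\sum_{i=1}^r\big(w(\ks_i)-\lambda(\ks_i)\big). \]
The Hilbert scheme has dimension at least $(D^2-K_\Sigma.D)/2$ at every point. If $D-K_\Sigma$ is ample, it is smooth and its dimension is larger by $p_g$. The $\delta$-constant stratum of a singularity has codimension $\delta$ \cite{DH88}. Hence every component $V$ of $V_{D,g}(\ks_1,\ldots,\ks_r)$ satisfies
\begin{equation}\label{eq:lower}
\dim V\geq n_0,\quad\text{and}\quad \dim V\geq n_0+p_g\ \text{ if $D-K_\Sigma$ is ample.}
\end{equation}

Let $X^{es}(C)$ be the scheme defined by the equisingularity ideals of $C$. The equisingular family of $C$ is called \emph{T-smooth} at $C$ if $|D|_a$ is smooth at $C$ and $H^0(\ko_C(C))\to H^0(\ko_{X^{es}(C)})$ is onto. The family is then smooth at $C$ of the expected codimension $\deg X^{es}(C)$.

\medskip
Keilen and Tyomkin \cite{KT02} gave conditions of the right asymptotic order for equisingular families on an arbitrary surface to be non-empty. The purpose of this paper is to determine the dimension of such families, in a range which reaches down to curves whose genus is linear in the degree.

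Two kinds of results are known; see \cite{GLS06} for a survey. The first kind rests on Riemann--Roch and needs $K_\Sigma.D\leq0$. It includes the theorems of Severi, Arbarello--Cornalba \cite{AC81} and Zariski \cite{Zar82} on nodal plane curves, and the T-smoothness of families of plane curves of degree $d$ with nodes and fewer than $3d$ cusps. The second kind rests on Bogomolov instability or on the Castelnuovo function \cite{CS97,Fla01,GLS06,Kei05}. It gives quadratic conditions, such as $4\delta+9k\leq(d+3)^2$ for $\delta$ nodes and $k$ cusps in the plane, but it never admits more than about $D^2/4$ nodes. The arithmetical genus, however, is about $D^2/2$. In the remaining half of the range, Severi varieties on surfaces of general type can have components of excessive dimension \cite{CC99}. The only general bound for the excess that we know of is the one from Clifford's Theorem, which is linear in $e$. Surfaces of general type are likewise left open by Dedieu and Sernesi \cite{DS17} in their study of whether a general curve of given genus is nodal.

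Our main results are the following two theorems.

\begin{introA}
For every $\kappa>0$ there is an $\varepsilon>0$ such that, if
\[ -K_\Sigma.D\geq\kappa e\qquad\text{and}\qquad W\leq\varepsilon g, \]
then $V^{nod}_{D,g}(\ks_1,\ldots,\ks_r)$ is empty or a normal local complete intersection of pure dimension $n_0$. It is T-smooth outside a subset of codimension at least two.
\end{introA}

\begin{introB}
Let $V$ be a component of $V_{D,g}(\ks_1,\ldots,\ks_r)$, where $e+W\leq\varepsilon g$. Then
\[ n_0\leq\dim V\leq n_0+c\,e^2/g. \]
Suppose moreover that $D-\kappa eH$ is nef, and that $\varepsilon$ is small in terms of $\kappa>0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] A general $C\in V$ has only nodes besides $z_1,\ldots,z_r$, the family is T-smooth at $C$, and $\dim V=n_0+p_g$.
\item[(b)] A general $C\in V$ lies in a subfamily of codimension at most $ce^2/g$ whose members are birational images of curves $C_Y$ under one generically finite morphism $\pi:Y\to\Sigma$. Here $Y$ is a smooth projective surface, and $\pi$ and its ramification divisor $R$ satisfy
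\[ 2\leq\deg\pi\leq\frac{e^2}{H^2\,(2g-ce)},\qquad
R.C_Y\leq c\Big(\frac{e^2}{g}+e\sqrt{W/g}\Big). \]
\end{enumerate}
\end{introB}

For instance, consider curves in $|dH|_a$ with at most $(\frac12-\eta)d^2H^2$ nodes, on any surface and for any $\eta>0$. Then the excess dimension is bounded independently of $d$. For large $d$ it can only be caused by a cover whose ramification divisor is zero or negative definite (Corollary \ref{cor:negative}). Unramified covers show that case (b) occurs and that the order $e^2/g$ is attained (Example \ref{ex:etale}). In the plane we also obtain non-emptiness (Corollary \ref{cor:plane}), and the squares in $W$ cannot be replaced by a smaller power (Example \ref{ex:plane}). We do not optimise the constants, and we prove nothing about irreducibility.

The obstructions to T-smoothness are sections of $K_\Sigma$ on the normalisation of $C$, with poles over the $z_i$. For nodal curves this is the link with geometric linear normality used in \cite{CS97}. We show that on the general member of a large family such a section extends to a cover of $\Sigma$ with few moduli, and we then count parameters. The extension step resembles Halphen's theorem that a space curve of large genus lies on a surface of small degree, but its hypothesis is the size of the family. Like \cite{AC81} and the lemma of Xu in \cite{KT02}, it starts by differentiating the family. The device of splitting a rank two bundle and adding Clifford indices is taken from Lange and Newstead \cite{LN10}. That covers produce components of Severi varieties was observed for K3 surfaces by Dedieu \cite{Ded09} and for abelian surfaces by Zahariuc \cite{Zah22}.

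Section \ref{sec:super} bounds the obstructions, using the Extension Lemma of Section \ref{sec:ext}. The two theorems are deduced in Sections \ref{sec:smooth} and \ref{sec:dim}. Section \ref{sec:examples} treats the plane, surfaces in $\PP^3$ and products of curves. The appendix contains three standard facts with their proofs.

\section{The Superabundance Theorem}\label{sec:super}

\head{Notation}
A \emph{family} is an irreducible locally closed subvariety $V\subseteq|D|_a$ of dimension $n>0$ whose members are integral of geometric genus $g$. Let $\K$ be an algebraic closure of $\C(V)$, let $C\subset\Sigma_\K$ be the generic member, and let $\nu:\tC\to\Sigma_\K$ be its normalisation. We omit $\nu^*$ when pulling back divisors.

A \emph{subfield} always means an algebraically closed field $k$ with $\C\subseteq k\subseteq\K$, and $\tr k$ is its transcendence degree over $\C$. Working over $k$ amounts to fixing $\tr k$ of the parameters of $V$. The curve $C$ is defined over no proper subfield $k$. So it lies on no curve defined over such a $k$, and it has only finitely many $k$-rational points.

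We fix a non-zero rational $2$-form $\Omega$ on $\Sigma$, and a finite linear projection $\Sigma\to\PP^2$ with affine coordinates $x,y$. Both are defined over $\C$.

\begin{definition}\label{def:ext}
An \emph{extension} of a function $\varphi\in\K(\tC)$ consists of a proper subfield $k$ and an irreducible surface $Y'\subset(\Sigma\times\PP^1)_k$ which dominates $\Sigma_k$, such that $Y'_\K$ contains the image of $(\nu,\varphi)$.

For a resolution $Y\to Y'$ over $k$ we denote by $\pi:Y\to\Sigma_k$ the projection and by $R=K_Y-\pi^*K_\Sigma$ its effective ramification divisor. As $C$ lies on no curve defined over $k$, the map $(\nu,\varphi)$ lifts to $Y_\K$. We call its image $C_Y$. It maps birationally onto $C$.
\end{definition}

Suppose now that $V\subseteq V_{D,g}(\ks_1,\ldots,\ks_r)$. Let $\Sigma'\to\Sigma_\K$ be the blow up of the clusters of $C$ at $z_1,\ldots,z_r$, and let $A$ be the pull back to $\tC$ of its ramification divisor. Then $A$ is effective, and its part over $z_i$ has degree $w(\ks_i)$. For an effective divisor $B$ on $\tC$ we put
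\[ h(B)=h^0(\tC,K_\Sigma+A+B). \]

\begin{theorem}\label{thm:super}
Let $V\subseteq V_{D,g}(\ks_1,\ldots,\ks_r)$ be a family and $j\geq0$ an integer such that
\[ n\geq n_0-j\qquad\text{and}\qquad e+W+j\leq\varepsilon g. \]
Put $\beta=e^2/g+j$, and let $B$ be an effective divisor of degree at most $4$ on $\tC$. Then $h(B)\lesssim\beta$. Moreover, every non-zero $\sigma\in H^0(\tC,K_\Sigma+A+B)$ has the following properties.
\begin{enumerate}
\item[(i)] As a rational section of $K_\Sigma$ it has at most $\deg B+c\sqrt{\beta W}$ poles, counted with multiplicities.
\item[(ii)] The function $\sigma/\Omega$ has an extension with $\tr k\lesssim\beta$, such that $R.C_Y\lesssim\beta+\sqrt{\beta W}$ for every resolution $Y$.
\end{enumerate}
\end{theorem}

\head{Idea of the proof}
Many sections $\sigma$ force an extension with many moduli. By the Extension Lemma this requires many poles or much ramification. Both impose conditions on $C$, and $V$ is too large to satisfy them.

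\begin{proof}
Choose $c_1\geq1$, depending only on $\Sigma$, $H$ and $\Omega$, such that $c_1e$ bounds both $|K_\Sigma.C|$ and the number of zeros of $\Omega$ on $\tC$. Put $a=c_1e+W+j+4$. Then $a\lesssim\varepsilon g$ and $g-n\leq a$. Until the last step $B$ may be any effective divisor of degree at most $5a$. Note that $h(B)\leq7a$, and set
\[ \theta=\max\big\{h(B)-\tfrac12\deg B\;\big|\;B\geq0,\ \deg B\leq5a\big\}\in[0,7a]. \]

\head{Step 1}\emph{Extending a section.}
Let $0\neq\sigma\in H^0(K_\Sigma+A+B)$. The function $\varphi=\sigma/\Omega$ has degree $s\leq6a$. Lemma \ref{lem:ext} with $t=6a$ gives an extension with $u:=\tr k\lesssim a^2/g$. Thus $u\leq a$ if $\varepsilon$ is small. Fix any resolution $Y$. By \eqref{eq:ext1} we have $R.C_Y\leq5a$. Define the effective divisor $B'$ by
\[ A+B'=\max\{A,R|_{\tC}\}. \]
Then $\deg B'\leq5a$, so $B'$ is one of the divisors in the definition of $\theta$.

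\head{Step 2}\emph{Counting parameters.}
Call $z_i$ \emph{special} if it lies on a curve defined over $k$, and let $N$ be the number of special points. Let $k'\supseteq k$ be the smallest subfield over which all $r$ clusters are defined. A special point has transcendence degree at most one over $k$, so
\[ \tr k'\leq u+\sum\lambda(\ks_i)-N. \]
Both $\Sigma'$ and $Y$ are defined over $k'$. By Lemma \ref{lem:char} the space $\Der_{k'}(\K)$, which has dimension $n-\tr k'$, embeds into $H^0(K_{\tC}-K_\Sigma-A-B')$. Riemann--Roch now gives
\[ n-\tr k'\leq g-1-K_\Sigma.D-\sum w(\ks_i)-\deg B'+h(B'). \]
We insert $n\geq n_0-j$ and $h(B')\leq\theta+\frac12\deg B'$, and obtain
\begin{equation}\label{eq:count}
N+\tfrac12\deg B'\leq q,\qquad\text{where } q=u+j+\theta.
\end{equation}

\head{Step 3}\emph{Bounding poles and ramification.}
Let $A_0$ be the part of $A$ over the special points. By the Cauchy--Schwarz Inequality, $\deg A_0\leq\sqrt{NW}\leq\sqrt{qW}$. The support of the divisor of $\Omega$, the set $\pi(R)$, and the projection of $Y'\cap(\Sigma\times\{\infty\})$ are proper closed subsets of $\Sigma$ defined over $k$. A point $z_i$ which is not special avoids all three. Hence the polar divisor of $\sigma$ is at most $A_0+B$, and $R|_{\tC}\leq A_0+B'$. Therefore
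\begin{equation}\label{eq:poles}
\#\{\text{poles of }\sigma\}\leq\deg B+\sqrt{qW},\qquad R.C_Y\leq2q+\sqrt{qW},
\end{equation}
and $s\leq c_1e+\deg B+\sqrt{qW}$. Since $\deg B+q+W\lesssim\varepsilon g$, the estimate \eqref{eq:ext2} yields
\[ u\lesssim\frac{e^2+(\deg B+q)^2+qW}{g}\lesssim\frac{e^2}{g}+\varepsilon\,(\deg B+u+j+\theta). \]
The implied constants do not depend on $\varepsilon$. For small $\varepsilon$ we get
\begin{equation}\label{eq:u}
u\leq c\,\frac{e^2}{g}+\tfrac14(\deg B+j+\theta).
\end{equation}

\head{Step 4}\emph{Conclusion.}
Suppose $\theta>0$, and let $B$ attain the maximum in its definition. We have $0<2h(B)\leq14a\leq n$. By Lemma \ref{lem:choice} we may choose $\sigma$ such that
\[ u\geq h(B)=\theta+\tfrac12\deg B. \]
Then \eqref{eq:u} shows that $\theta\lesssim\beta$.

Now let $\deg B\leq4$ and let $\sigma$ be arbitrary. Since $1\lesssim\beta$, we have $h(B)\leq\theta+2\lesssim\beta$. By \eqref{eq:u}, $u\lesssim\beta$ and so $q\lesssim\beta$. Assertions (i) and (ii) follow from \eqref{eq:poles}.
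\end{proof}

The number $h(0)$ governs T-smoothness in the following well known way.

\begin{lemma}\label{lem:T}
Let $C\in V^{nod}_{D,g}(\ks_1,\ldots,\ks_r)$ be a smooth point of $|D|_a$. If $h^0(\tC,K_\Sigma+A)=h^0(C,K_\Sigma|_C)$, then the family is T-smooth at $C$.
\end{lemma}

\begin{proof}
Let $\rho:\Sigma'\to\Sigma$ be the blow up of the clusters, with total exceptional divisors $E_p$. Let $X\subset C$ be the union of the further nodes, taken reduced, and the scheme with ideal $\rho_*\ko(-\sum m_pE_p)$. Adding a small multiple of an element of this ideal to a local equation of $C$ preserves the embedded resolution. Hence $X^{es}(C)\subseteq X$.

Adjunction and $R^1\rho_*\ko_{\Sigma'}=0$ give $\kj_{X/C}(C)=\nu_*\ko(K_{\tC}-K_\Sigma-A)$. By Serre duality the hypothesis says that $h^1(\kj_{X/C}(C))=h^1(\ko_C(C))$. So $H^0(\ko_C(C))\to H^0(\ko_X)$ is onto.
\end{proof}

\section{The Extension Lemma}\label{sec:ext}

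In this section $V$ is any family. The degree of a function on $\tC$ is its number of poles.

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $e\leq t\leq\varepsilon g$ and $n\geq g-t$. Then every $\varphi\in\K(\tC)$ of degree $s\leq t$ has an extension such that, with $u=\tr k$ and for every resolution $Y$,
\begin{align}
R.C_Y&\leq2\max\{g-n,0\}+2u+|K_\Sigma.C|,\label{eq:ext1}\\
u&\lesssim\frac{(e+s+R.C_Y)^2}{g}\lesssim\frac{t^2}{g}.\label{eq:ext2}
\end{align}
\end{lemma}

\head{Idea of the proof}
The graph of $\varphi$ moves in the threefold $\Sigma\times\PP^1$, and its normal bundle has almost as many sections as Clifford's Theorem allows. This forces the bundle to be very unbalanced. After we fix a few points, the graphs therefore sweep out only a surface.

\begin{proof}
Let $f=(\nu,\varphi):\tC\to(\Sigma\times\PP^1)_\K$, and let $\kn$ be the normal sheaf of $f$ modulo torsion. It has rank two and
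\[ \deg\kn\leq2g-2+b,\qquad\text{where } b=|K_\Sigma.C|+2s\lesssim t. \]
By Lemma \ref{lem:char}, the $n$-dimensional space $T=\Der_\C(\K)$ is a subspace of $H^0(\kn)$.

\head{Step 1}\emph{Fixing points.}
Call $p\in\tC(\K)$ \emph{admissible} if $x,y,\varphi$ are regular at $p$, the map $(x,y)$ is \'etale at $\nu(p)$, the value $x(p)$ lies in $\C$, and $x-x(p)$ is a local parameter at $p$. There are infinitely many such points.

Extend $v\in T$ to the derivation $\tilde v$ of $\K(\tC)$ with $\tilde v(x)=0$. Near an admissible point $p$, the fields $\partial_y$ and $\partial_\varphi$ form a basis of $\kn$, and the section $v$ has coordinates $(\tilde v(y),\tilde v(\varphi))$. As $\tilde v$ kills $x-x(p)$, the value of this section at $p$ is $\big(v(y(p)),v(\varphi(p))\big)$.

Given admissible points $p_1,\ldots,p_i$, let $k_i$ be the smallest subfield over which $f(p_1),\ldots,f(p_i)$ are defined. Then $\tr k_i\leq2i$, and $T_i=\Der_{k_i}(\K)$ is the space of sections in $T$ which vanish at $p_1,\ldots,p_i$. We start with $T_0=T$. As long as $T_i$ generates $\kn$ generically, we choose an admissible $p_{i+1}$ at which it generates $\kn$. The process stops with some $T_l$ which generates a subsheaf of rank at most one. By construction,
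\begin{equation}\label{eq:onto}
T\longrightarrow\bigoplus_{i=1}^l\kn|_{p_i}\quad\text{is surjective.}
\end{equation}

\head{Step 2}\emph{If $\tC$ is a double cover of a curve $\Gamma$ of genus $g'$, then $n\leq3g'+5e+4$.}
The poles of $x$ and $y$ are bounded by one divisor of degree $e$. Let $\Delta$ be its image on $\Gamma$. The pair $(\Gamma,\Delta)$ is defined over a subfield of transcendence degree at most $3g'+e$. The traces and norms of $x$ and $y$ lie in $H^0(\Gamma,\Delta)$, which has dimension at most $e+1$. So these four functions lie in $k(\Gamma)$ for a subfield $k$ with $\tr k\leq3g'+e+4(e+1)$. Then $x$ and $y$ are algebraic over $k(\Gamma)$, and hence algebraically dependent over $k$. Thus $C$ lies on a curve defined over $k$, which forces $k=\K$.

\head{Step 3}\emph{We have $l\lesssim t$.}
Assume $l\geq1$. Let $L\subset\kn$ be the line subbundle determined by a non-zero element of $T_{l-1}$, and let $L'=\kn/L$. Then $\deg L\geq l-1$. By \eqref{eq:onto} we have $h^0(L')\geq l$, so $\deg L'\geq l-1$ as well. Write $\Cliff(L)=\deg L-2h^0(L)+2$. From $h^0(L)+h^0(L')\geq n\geq g-t$ we get
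\[ \Cliff(L)+\Cliff(L')\leq b+2t+2. \]
Both degrees lie between $0$ and $2g-2+b$. By Clifford's Theorem and Riemann--Roch each summand is at least $-b$, and therefore each is at most $2b+2t+2$.

One of $L$ and $L'$ has degree at most $g-1+b/2$. Subtracting at most $b$ points from it, we obtain a line bundle $L''$ with
\[ l-1-b\leq\deg L''\leq g-1,\qquad\Cliff(L'')\leq\gamma:=3b+2t+2. \]
If $\tC$ were a double cover of a curve of genus at most $\gamma/2$, Step 2 would give $g-t\leq n\lesssim t$. This is impossible for small $\varepsilon$. So Lemma \ref{lem:cliff} gives $\deg L''\leq3\gamma+2$, and the claim follows.

\head{Step 4}\emph{The surface.}
By Step 3, $\tr k_l\leq2l<n$. The derivations of $\K(\tC)$ over $k_l$ are spanned by $d/dx$ and the $\tilde v$ with $v\in T_l$. By the choice of $l$, their values on $x,y,\varphi$ form a matrix of rank at most two. Since the characteristic is zero, $x,y,\varphi$ are algebraically dependent over $k_l$. So the smallest closed subset $Y'$ of $\Sigma\times\PP^1$ which is defined over $k_l$ and contains $f(\tC)$ has dimension at most two. It is irreducible, and it dominates $\Sigma$ because $k_l\neq\K$.

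Let $k\subseteq k_l$ be the smallest subfield over which $Y'$ is defined. This gives an extension of $\varphi$ with $u\lesssim t$.

\head{Step 5}\emph{The estimates.}
Let $Y$ be a resolution. By Lemma \ref{lem:char}, $0<n-u\leq h^0(K_{\tC}-K_Y)$. If $K_Y.C_Y\geq0$, Clifford's Theorem bounds the right hand side by $g-\frac12K_Y.C_Y$. This proves \eqref{eq:ext1}, which is trivial if $K_Y.C_Y<0$. In particular $R.C_Y\lesssim t$. By adjunction, for small $\varepsilon$,
\begin{equation}\label{eq:square}
C_Y^2\geq2g-2-K_\Sigma.C-R.C_Y\geq g,
\end{equation}
so $C_Y$ is nef.

Next we apply Lemma \ref{lem:char} to the hypersurface $Y'$ and the fields $\C\subseteq k$. It embeds $\Der_\C(k)$ into $H^0(Y,M)$, where $M=R+2F$ and $F$ is the pull back of a point of $\PP^1$. We have $M.C_Y=R.C_Y+2s$, so Lemma \ref{lem:sections} gives
\[ u\leq h^0(Y,M)\leq2+\frac{(R.C_Y+2s+e)^2}{g}. \]
As $1\lesssim e^2/g$, this proves \eqref{eq:ext2}.
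\end{proof}

\begin{lemma}\label{lem:choice}
Let $U\subset\K(\tC)$ be a $\K$-subspace of dimension $h$, where $0<2h\leq n$. Then there is a non-zero $\varphi\in U$ all of whose extensions satisfy $\tr k\geq h$.
\end{lemma}

\begin{proof}
Choose points $p_1,\ldots,p_h$ with $x(p_i)\in\C$, such that evaluation at them is an isomorphism $U\to\K^h$ and the $y(p_i)$ are algebraically independent over $\C$. This can be done one point at a time, since at each step only finitely many points are excluded. As $2h\leq n$, there is a $\varphi\in U$ for which the $2h$ values $y(p_i),\varphi(p_i)$ are algebraically independent over $\C$.

For any extension of $\varphi$, the point $(\nu(p_i),\varphi(p_i))$ lies on $Y'\cap\{x=x(p_i)\}$, which is a curve defined over $k$. So the $2h$ values have transcendence degree at most $h$ over $k$, and $\tr k\geq h$.
\end{proof}

\section{Smoothness Theorem for Curves of Negative Canonical Degree}\label{sec:smooth}

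\begin{theorem}\label{thm:smooth}
For every $\kappa>0$ there is an $\varepsilon>0$ such that, if
\[ -K_\Sigma.D\geq\kappa e\qquad\text{and}\qquad W\leq\varepsilon g, \]
then $V^{nod}_{D,g}(\ks_1,\ldots,\ks_r)$ is empty or a normal local complete intersection of pure dimension $n_0$. It is T-smooth outside a subset of codimension at least two.
\end{theorem}

\begin{proof}
For every member $C$ we have $h^1(\ko_C(C))=h^0(K_\Sigma|_C)=0$. So $|D|_a$ is smooth at $C$ of dimension $(D^2-K_\Sigma.D)/2$. If $W<\kappa e$, then $K_\Sigma+A$ has negative degree on $\tC$, and Lemma \ref{lem:T} gives T-smoothness everywhere.

Otherwise $e+W+1\leq(1+2/\kappa)\varepsilon g$. For small $\varepsilon$, Theorem \ref{thm:super} with $j=1$ therefore applies to every irreducible subvariety $V$ of dimension at least $n_0-1$, and $\beta\lesssim e^2/g$. A non-zero $\sigma\in H^0(\tC,K_\Sigma+A)$ would have at least $-K_\Sigma.D\geq\kappa e$ poles. By Theorem \ref{thm:super} (i) it has at most $c\sqrt{\beta W}\lesssim\sqrt\varepsilon\,e$ poles. Hence $h(0)=0$ for small $\varepsilon$, and the family is T-smooth at a general point of $V$.

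So the locus where T-smoothness fails has dimension at most $n_0-2$. With \eqref{eq:lower} it follows that every component has dimension $n_0$. The local equisingular strata are smooth, so the family is locally cut out in $|D|_a$ by as many equations as its codimension. It is thus a local complete intersection which is regular in codimension one, and it is normal by Serre's criterion.
\end{proof}

\begin{remark}
On a del Pezzo surface one value of $\kappa$ serves for all effective $D$, so $W\leq\varepsilon g$ is the only hypothesis.
\end{remark}

\section{Dimension Theorem for Arbitrary Surfaces}\label{sec:dim}

\begin{theorem}\label{thm:dim}
Let $V$ be a component of $V_{D,g}(\ks_1,\ldots,\ks_r)$, where $e+W\leq\varepsilon g$. Then
\[ n_0\leq\dim V\leq n_0+c\,e^2/g. \]
Suppose moreover that $D-\kappa eH$ is nef, and that $\varepsilon$ is small in terms of $\kappa>0$. Then at least one of the following holds.
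\begin{enumerate}
\item[(a)] A general $C\in V$ has only nodes besides $z_1,\ldots,z_r$, the family is T-smooth at $C$, and $\dim V=n_0+p_g$.
\item[(b)] A general $C\in V$ lies in a subfamily of codimension at most $ce^2/g$ whose members are birational images of curves $C_Y$ under one generically finite morphism $\pi:Y\to\Sigma$. Here $Y$ is a smooth projective surface, and $\pi$ and its ramification divisor $R$ satisfy
\[ 2\leq\deg\pi\leq\frac{e^2}{H^2\,(2g-ce)},\qquad
R.C_Y\leq c\Big(\frac{e^2}{g}+e\sqrt{W/g}\Big). \]
\end{enumerate}
\end{theorem}

\head{Idea of the proof}
If no cover appears, every obstruction extends to a rational $2$-form on $\Sigma$. A polar curve of this form would meet $C$ more often than Theorem \ref{thm:super} permits, so the form is regular.

\begin{proof}
By \eqref{eq:lower}, Theorem \ref{thm:super} applies to a dense open subset of $V$, with $j=0$ and $\beta=e^2/g$. Note that
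\begin{equation}\label{eq:small}
1\lesssim\beta+\sqrt{\beta W}\leq2\sqrt\varepsilon\,e.
\end{equation}

\head{Step 1}\emph{The dimension.}
The clusters at the $z_i$ are defined over a subfield of transcendence degree at most $\sum\lambda(\ks_i)$. Lemma \ref{lem:char} and Riemann--Roch give
\[ n\leq\sum\lambda(\ks_i)+h^0(K_{\tC}-K_\Sigma-A)=n_0+h(0)\leq n_0+c\beta. \]

\head{Step 2}\emph{Covers.}
For every $B\geq0$ of degree at most $4$ and every non-zero $\sigma\in H^0(K_\Sigma+A+B)$, take the extension from Theorem \ref{thm:super} (ii). Suppose that $\deg\pi\geq2$ for one of them. By \eqref{eq:square} and \eqref{eq:small} we have $C_Y^2\geq2g-ce$, and the Hodge Index Theorem gives $\deg\pi\cdot H^2\cdot C_Y^2\leq e^2$. Now spread out $Y$ over a variety of dimension $\tr k\lesssim\beta$, and $C_Y$ over a generically finite cover of $V$ which dominates that variety. The general fibres of this map give the subfamilies in (b).

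From now on we assume that $\deg\pi=1$ for all $B$ and $\sigma$, and we prove (a).

\head{Step 3}\emph{We have $h(B)\leq p_g$ whenever $\deg B\leq4$.}
Fix $\sigma$ and its extension. Blowing up a $k$-rational point of $C_Y$ increases $R.C_Y$, and this number is bounded for all resolutions. So we may choose $Y$ such that $C_Y$ has no $k$-rational point. Since $\pi$ is birational, $\sigma$ is the restriction of a rational $2$-form $\hat\sigma$ on $\Sigma_k$. It suffices to show that $\hat\sigma$ is regular.

Suppose that $\Pi$ is an irreducible polar curve of $\hat\sigma$, with strict transform $\Pi_Y$. Two different irreducible curves defined over $k$ meet only in $k$-rational points. So no other such curve passes through a point of $\Pi_Y\cap C_Y$. It follows that $\Pi_Y.C_Y$ is at most the number of poles of $\sigma$.

Let $p$ run through the points blown up by $\pi$. Then $\sum_p\mult_p(C)=R.C_Y$, and $\mult_p(\Pi)\leq H.\Pi$ because $H$ is very ample. With Theorem \ref{thm:super} and \eqref{eq:small} we get
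\[ \kappa e\,(H.\Pi)\leq C.\Pi=C_Y.\Pi_Y+\sum_p\mult_p(C)\mult_p(\Pi)\lesssim\sqrt\varepsilon\,e\,(H.\Pi). \]
This is impossible for small $\varepsilon$.

\head{Step 4}\emph{The further singular points are nodes.}
By \eqref{eq:small}, $e$ is large when $\varepsilon$ is small. So $D-K_\Sigma$ is ample, and $n\geq n_0+p_g$ by \eqref{eq:lower}.

Suppose that $z\neq z_1,\ldots,z_r$ is a singular point other than a node. If it has multiplicity at least three, we blow it up. This involves at most two parameters, and the ramification divisor of the blow up has degree at least three on $\tC$. If $z$ is a double point, we blow up $z$ and the next point on the strict transform, and for an ordinary cusp also the satellite point. This involves at most three parameters and gives degree four.

In both cases we find a divisor $B$ of degree three or four, contained in the new ramification divisor, at the cost of at most $\deg B-1$ parameters. The count of Step 1 now gives
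\[ n\leq\sum\lambda(\ks_i)+\deg B-1+h^0(K_{\tC}-K_\Sigma-A-B)=n_0-1+h(B). \]
This contradicts Step 3.

\head{Step 5}\emph{T-smoothness.}
Since $D-K_\Sigma$ is ample, $|D|_a$ is smooth and
\[ p_g\leq h^0(C,K_\Sigma|_C)\leq h(0)\leq p_g. \]
So Lemma \ref{lem:T} applies to a general $C\in V$.
\end{proof}

\begin{corollary}\label{cor:negative}
For all $\kappa,\eta>0$ there is an $\varepsilon'>0$ with the following property. Suppose that $D-\kappa eH$ is nef, $g\geq\eta e^2$ and $1+W\leq\varepsilon'e^2$. Then Theorem \ref{thm:dim} applies, and in case (b) we may assume that $R=0$ or that the components of $R$ have a negative definite intersection matrix.
\end{corollary}

\begin{proof}
In this proof the constants may depend on $\eta$. For small $\varepsilon'$ the degree $e$ is large and $e+W\leq\varepsilon g$.

Consider the extension used in Step 2 above. The function $\sigma/\Omega$ has degree $s\lesssim e$. Let $F$ be the pull back to $Y$ of a point of $\PP^1$. Then $(\pi^*H)^2\leq e^2/g\lesssim1$, and \eqref{eq:hodge} gives $F.\pi^*H\leq2se/g\lesssim1$. So $Y'\subset\Sigma\times\PP^1$ has bounded degree. The surfaces of bounded degree have resolutions which fit into finitely many families, and we choose $Y$ from these. The multiplicities, degrees and intersection numbers of the components of $R$ then take only finitely many values. So does $P.\pi^*H$, where $P$ is the nef part of the Zariski decomposition of $R$.

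On the other hand, \eqref{eq:hodge} gives
\[ 0\leq P.\pi^*H\leq\frac{2e\,(R.C_Y)}{g}\lesssim\frac{1+\sqrt W}{e}\lesssim\sqrt{\varepsilon'}. \]
Hence $P.\pi^*H=0$ for small $\varepsilon'$. By the Hodge Index Theorem $P=0$, so $R$ equals its negative part.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Projective Plane}

Here we can also settle non-emptiness.

\begin{corollary}\label{cor:plane}
There is an absolute constant $\varepsilon>0$ with the following property. Suppose that
\[ \sum_{i=1}^r w(\ks_i)^2\leq\varepsilon g\qquad\text{and}\qquad
\delta:=\binom{d-1}{2}-g-\sum_{i=1}^r\delta(\ks_i)\geq0. \]
Then the irreducible plane curves of degree $d$ with singular points of types $\ks_1,\ldots,\ks_r$ and $\delta$ further nodes form a non-empty normal family of pure dimension
\[ \frac{d(d+3)}{2}-\delta-\sum_{i=1}^r\tau^{es}(\ks_i). \]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:smooth} only non-emptiness remains to be shown. The case $r=0$ is Severi's, so let $r\geq1$.

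By \cite{GLS98}, or by \cite{KT02}, there is an irreducible curve $C_0$ of degree $m$ with precisely the singularities $\ks_1,\ldots,\ks_r$ as soon as $m^2\geq c\sum\mu(\ks_i)$. We have $\mu(\ks)\leq2\delta(\ks)\leq w(\ks)^2$. So we may take $m=\lceil c\sqrt W\,\rceil$, with $c$ so large that Theorem \ref{thm:smooth} applies to the family of $C_0$. Then we may assume that $H^1(\PP^2,\kj_{X^{es}(C_0)}(m))=0$. For small $\varepsilon$ we have $m\leq d$ and $g(C_0)\leq g$.

Add $d-m$ general lines to $C_0$, one at a time. The line which raises the degree to $i$ carries $i-1$ new nodes, and these impose independent conditions on forms of degree $i$ on that line. By the residual exact sequence, the resulting curve $C_1$ satisfies $H^1(\PP^2,\kj_{X^{es}(C_1)}(d))=0$. Hence the new nodes can be smoothed independently while the types $\ks_i$ are kept. Smoothing one intersection point of each line with $C_0$ gives an irreducible curve of genus $g(C_0)$. Each further smoothing raises the genus by one, up to $g+\delta$.
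\end{proof}

For curves with nodes and $k$ cusps the first hypothesis reads $16k\leq\varepsilon g$. Up to the constant this cannot be improved. Indeed, Segre's curves $P^3+Q^2=0$ of degree $6p$ have $6p^2$ cusps and genus about $12p^2$, and for $p\geq3$ they form a family of more than the expected dimension (see \cite{GLS06}). The next example shows that the exponent $2$ is needed as well.

\begin{example}\label{ex:plane}
Fix a smooth conic $\{Q=0\}$ and a general line $\{\ell=0\}$. Let $2\leq a<m$, and consider the curves
\[ P^2-\ell^{2a}P_1^2\,Q=0, \]
where $P$ and $P_1$ are general forms of degrees $m$ and $m-a-1$. They are the birational images of the smooth curves $P=\ell^aP_1z$ on the quadric $z^2=Q$. So they are irreducible of degree $2m$ and genus $g=(m-1)^2$. They have $m$ points of type $A_{2a-1}$ at $P=\ell=0$, nodes at $P=P_1=0$, and no other singular points.

The expected dimension is $m^2+5m-ma$, whereas these curves depend on
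\[ \binom{m+2}{2}+\binom{m-a+1}{2}-1=m^2+2m-ma+\binom a2 \]
parameters. For $a=\lceil\sqrt{6m}\,\rceil+1$ the second number is larger. Since $w(A_{2a-1})=2a$, we then have $W/g\to24$ as $m\to\infty$, while $\sum w(\ks_i)^\alpha=o(g)$ for every $\alpha<2$.
\end{example}

\subsection{Surfaces in $\PP^3$}

Let $\Sigma\subset\PP^3$ be smooth, let $D=dH$, and let $\delta$ be the difference between the arithmetical and the geometric genus. Chiantini and Sernesi \cite{CS97} proved T-smoothness of the Severi variety for $\delta<D^2/4-O(d)$. Chiantini and Ciliberto \cite{CC99} found components whose genus and excess dimension both grow linearly with $d$. Theorem \ref{thm:dim} bounds the excess by $O(d^2/g)$ in the whole range between these two. It also moves the threshold for generic T-smoothness.

\begin{corollary}
Let $\Sigma$ be simply connected of Picard number one, for instance a very general surface of degree at least four in $\PP^3$, and let $\eta>0$. If $e$ is large and $\delta\leq(\frac13-\eta)D^2$, then the general member of every component of $V_{D,g}$ is nodal, and the Severi variety is T-smooth there.
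\end{corollary}

\begin{proof}
We have $e^2=H^2\cdot D^2$ and $2g\geq(\frac13+2\eta)D^2-ce$. So for large $e$ a cover as in Corollary \ref{cor:negative} has degree two. Since $\Sigma$ is simply connected, this double cover is branched along a curve, and that curve is ample. Its whole preimage lies in the support of $R$. So $R$ is neither zero nor negative definite, and case (b) cannot occur.
\end{proof}

We do not know whether a very general surface in $\PP^3$ has a cover of larger degree with negative definite ramification divisor. If it has none, Corollary \ref{cor:negative} allows us to replace $\frac13$ by $\frac12$.

\subsection{Products of Curves}

\begin{example}\label{ex:etale}
Let $\Sigma$ be a product of two curves of genus at least two. Then $\chi(\ko_\Sigma)>0$, and there is a connected unramified cover $\pi:Y\to\Sigma$ of any degree $m$. For large $d$, a general member of $|d\pi^*H|$ is smooth and maps birationally to $\Sigma$. The images lie in a single set $V_{D,g}$, and by Riemann--Roch on $Y$ they form a family of dimension
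\[ n_0+m\,\chi(\ko_\Sigma)-1. \]
As $d\to\infty$ we have $e/g\to0$ and $e^2/g\to2mH^2$. So the order $e^2/g$ in Theorem \ref{thm:dim} is sharp, and case (b) cannot be omitted.
\end{example}

\appendix

\section{The Characteristic Map}

\begin{lemma}\label{lem:char}
Let $k\subseteq k'$ be algebraically closed fields of characteristic zero, and let $Z$ be a smooth projective variety over $k$. Let $\Gamma\subset Z_{k'}$ be an integral subvariety which is defined over no algebraically closed field $k''$ with $k\subseteq k''\subsetneq k'$. Let $f:\widetilde\Gamma\to Z_{k'}$ be a resolution of $\Gamma$, with normal sheaf $\kn_f=f^*T_Z/T_{\widetilde\Gamma}$. Then there is a natural $k'$-linear injection
\[ \Der_k(k')\hookrightarrow H^0(\widetilde\Gamma,\kn_f/\mathrm{torsion}). \]
If $\Gamma$ is a hypersurface, this gives an injection into $H^0(K_{\widetilde\Gamma}-f^*K_Z)$. Suppose in addition that $f$ factors through a smooth projective variety $Z'$ with a generically finite surjection $Z'\to Z$ defined over $k$. Then all these sections vanish on the pull back of the ramification divisor of $Z'\to Z$.
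\end{lemma}

\begin{proof}
A derivation $v\in\Der_k(k')$ acts on $\ko_{Z_{k'}}$ through the coefficients. Since $\widetilde\Gamma$ is smooth, $v$ lifts locally to a derivation $\tilde v$ of $\ko_{\widetilde\Gamma}$. The difference $\tilde v\circ f^*-f^*\circ v$ is $k'$-linear, so it is a local section of $f^*T_Z$. Changing the lift changes it by a section of $T_{\widetilde\Gamma}$. This defines a global section of $\kn_f$.

If this section is torsion, then $v$ preserves the ideal of $\Gamma$ in an affine chart defined over $k$. Let $G$ be an element of the reduced Gr\"obner basis of that ideal. Then $v(G)$ lies in the ideal and involves only standard monomials, so $v(G)=0$. By hypothesis $k'$ is algebraic over the field generated by $k$ and the coefficients of all such $G$. Hence $v=0$.

For a hypersurface, the wedge product gives a map $\kn_f\to\ko(K_{\widetilde\Gamma}-f^*K_Z)$ which is generically an isomorphism. The construction is functorial in $Z$. So the section for $Z$ is the section for $Z'$ multiplied by the Jacobian determinant of $Z'\to Z$.
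\end{proof}

\section{Line Bundles of Small Clifford Index}

The following argument is classical; compare \cite{ACGH85} Chapter III and \cite{CM91}.

\begin{lemma}\label{lem:cliff}
Let $L$ be a line bundle on a smooth projective curve of genus $g$, with $\deg L\leq g-1$ and $\Cliff(L)\leq\gamma$ for some $\gamma\geq0$. Then $\deg L\leq3\gamma+2$, or the curve is a double cover of a curve of genus at most $\gamma/2$.
\end{lemma}

\begin{proof}
Put $\rho=h^0(L)-1$, so that $\deg L\leq2\rho+\gamma$. We may assume that $\rho>\gamma+1$, and then remove the base points. Now $L$ maps the curve with some degree $a$ onto a non-degenerate curve in $\PP^\rho$.

If $a\geq3$, then $3\rho\leq\deg L$, which is impossible. If $a=1$, then $\deg L\geq2\rho$ by Clifford's Theorem. By the General Position Theorem a general hyperplane section imposes at least $2\rho-1$ conditions on quadrics. So $3\rho\leq h^0(2L)\leq\deg L+1$, which is again impossible.

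Thus $a=2$, and the image has degree $d'\leq\rho+\gamma/2<2\rho$. By Clifford's Theorem the hyperplane bundle is non-special on its normalisation. So its genus is at most $d'-\rho\leq\gamma/2$.
\end{proof}

\section{Divisors of Small Degree on a Surface}

\begin{lemma}\label{lem:sections}
Let $Y$ be a smooth projective surface, and let $C$ be a nef divisor on $Y$ with $C^2>0$. Any two nef $\mathbb Q$-divisors $P$ and $P'$ satisfy
\begin{equation}\label{eq:hodge}
P.P'\leq\frac{2\,(P.C)(P'.C)}{C^2}.
\end{equation}
Let moreover $\pi:Y\to\Sigma$ be generically finite and $e=C.\pi^*H$. Then every divisor $M$ with $m=M.C\geq0$ satisfies
\[ h^0(Y,M)\leq2+\frac{m^2+2me}{C^2}. \]
\end{lemma}

\begin{proof}
Write $P=\alpha C+P_0$ and $P'=\alpha'C+P_0'$, with $P_0$ and $P_0'$ in the negative definite space $C^\perp$. Then $-P_0^2\leq\alpha^2C^2$, and likewise for $P_0'$. The Cauchy--Schwarz Inequality gives $P.P'\leq2\alpha\alpha'C^2$, which is \eqref{eq:hodge}.

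For the second assertion assume that $h^0(M)\geq2$. After blowing up $Y$, the moving part $P$ of $|M|$ has no base points, and $P.C\leq m$. If $|P|$ maps $Y$ onto a surface, then
\[ h^0(M)\leq P^2+2\leq m^2/C^2+2. \]
Otherwise a general member of $|P|$ is a sum of at least $h^0(M)-1$ moving curves, none of which is contracted by $\pi$. Then \eqref{eq:hodge} gives $h^0(M)-1\leq P.\pi^*H\leq2me/C^2$.
\end{proof}

\end{document}
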